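\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\dist{\operatorname{dist}}
\def\Crit{\operatorname{Crit}}
\def\Re{\operatorname{Re}}
\def\vep{\varepsilon}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Misiurewicz maps with parabolic cycles]
{Misiurewicz maps with parabolic cycles are density points of hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map with non-empty Fatou set, such that no critical orbit in the Julia set accumulates at a critical point. We prove that hyperbolic maps have Lebesgue density one at $f$. Parabolic cycles of any multiplicity are allowed, and critical orbits may land or accumulate on them.
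\end{abstract}

\maketitle

\section{Introduction}

Rivera-Letelier \cite{RL} proved that hyperbolic parameters have Lebesgue density one at each Misiurewicz parameter of the family $z^d+c$. Aspenberg \cite{A1} obtained the same conclusion for rational Misiurewicz maps with non-empty Fatou set, and Aspenberg, Bylund and Cui \cite{ABC} for slowly recurrent Collet--Eckmann maps with non-empty Fatou set. All these theorems exclude parabolic cycles. Here we remove this restriction from the Misiurewicz case. Geometrically finite maps are known to have perturbations which turn their parabolic basins into attracting ones, by Ha\"\i ssinsky \cite{H} and Cui and Tan \cite{CT}, but these constructions give no information about measure.

A parabolic cycle causes two difficulties. First, compact subsets of the Fatou set need not stay in the Fatou set after perturbation \cite{D}. Second, a critical orbit may return extremely close to the cycle. Its closure is then not a hyperbolic set, and nothing forces the reciprocals of the derivatives along it to be summable, as the transversality theorems of \cite{Av,L2} require.

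We write $J(f)$ and $F(f)$ for the Julia and Fatou sets, $\Crit(f)$ for the critical set, and $\omega(z)$ for the set of limit points of the orbit of $z$.

\begin{Def}
A rational map $f$ is \emph{weakly Misiurewicz} if $\omega(c)\cap\Crit(f)=\emptyset$ for each $c\in\Crit(f)\cap J(f)$.
\end{Def}

\begin{Main}\label{thmA}
Let $f$ be a weakly Misiurewicz map of degree $d\ge2$ with $F(f)\ne\emptyset$. Then hyperbolic maps have Lebesgue density one at $f$ among rational maps of degree $d$. If $f$ is a polynomial, the same holds among polynomials of degree $d$.
\end{Main}

In particular, this applies to every geometrically finite map with non-empty Fatou set. The assumption $F(f)\neq\emptyset$ cannot be dropped \cite{A2}. We do not treat critical orbits in $J(f)$ which accumulate at critical points.

Let $t\mapsto f_t$, with $f_0=f$, be a holomorphic chart on either of the two parameter spaces. A map is hyperbolic when all its critical points lie in attracting basins, so Theorem \ref{thmA} is a consequence of the next statement.

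\begin{Main}\label{thmB}
Let $f$ be as in Theorem \ref{thmA}, let $c\in\Crit(f)$, and let $V$ be a closed disk around $c$ containing no other critical point. The set of $t$ for which all critical points of $f_t$ in $V$ lie in attracting basins has density one at $t=0$.
\end{Main}

As in \cite{A1}, we follow a small set of parameters along the critical orbit, with bounded distortion, until its image reaches a scale at which the Julia set is negligible. Near a parabolic point this scale can be arbitrarily small. There we compare $f_t$ with a polynomial vector field, a method due to Douady, Estrada and Sentenac \cite{DES}, Oudkerk \cite{O}, and Buff and Tan \cite{BT}. Lemma \ref{persist} is close to the continuity results in \cite{BT,McM}. Our transversality arguments are variants of those of Epstein \cite{E}, Avila \cite{Av} and Levin \cite{L1,L2}.

The remaining danger is that the displacement created during a long passage near a parabolic point cancels the displacement accumulated earlier. We rule this out by showing that, after rescaling, the earlier displacement is a polynomial in the parameter while the new one is not.

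\section{Preliminary lemmas}

From now on $f$ is as in Theorem \ref{thmA} and $J=J(f)$. In the rational case we conjugate so that $\infty$ is a non-critical point of $F(f)$. Thus $J\subset\C$ in both cases. In estimates, $c$ and $C$ denote positive constants which may change from line to line.

\begin{Thm}[Ma\~n\'e \cite{M}, see also \cite{ST}]\label{mane}
Suppose that $x\in J$ is not a parabolic periodic point and is not in the $\omega$-limit set of a recurrent critical point. Given $\vep>0$, there is a neighbourhood $W$ of $x$ such that the components of $f^{-n}(W)$, $n\geq0$, have diameter at most $\vep$, and their maximal diameter tends to $0$ as $n\to\infty$.
\end{Thm}

Our map has no recurrent critical point in $J$. Hence it has no rotation domains \cite{M}, and by Sullivan's theorem $F(f)$ is a union of attracting and parabolic basins. Moreover, a Julia set which is not the sphere and contains no recurrent critical point has zero area \cite{U}.

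A dot denotes differentiation at $t=0$ in a given direction.

\begin{Lem}\label{deform}
Let $w$ be holomorphic near $J$. There are a direction in parameter space and a function $\eta$, with modulus of continuity $O(x\log(1/x))$, such that
\[
\dot f=\eta\circ f-f'\eta+f'w\quad\text{near }J.
\]
\end{Lem}

\begin{proof}
Using a cut-off function, extend $w\,\partial/\partial z$ from a neighbourhood of $J$ to a smooth vector field $\tilde w$ on the sphere which vanishes near the attracting cycles. The support $K$ of $\beta=\bar\partial\tilde w$ is a compact subset of $F(f)$ which avoids these cycles. So $f^n(K)\cap K=\emptyset$ for large $n$. Therefore $\mu=\sum_{n\ge0}(f^n)^*\beta$ is a bounded Beltrami differential, and $\mu-f^*\mu=\beta$.

Let $\eta$ be a continuous vector field with $\bar\partial\eta=\mu$. It has the stated modulus of continuity because $\mu$ is bounded. The continuous section $\eta\circ f-Df(\eta-\tilde w)$ of $f^*T\hat\C$ has $\bar\partial$-derivative $Df(f^*\mu-\mu+\beta)=0$. It is thus holomorphic, that is, a tangent vector to the space of rational maps.

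If $f$ is a polynomial, then $\mu$ vanishes near $\infty$ and we can choose $\eta=O(z)$ there. Then $\dot f$ is a polynomial of degree at most $d$.
\end{proof}

Suppose that $z(t)$ is holomorphic, and that the first $n$ points of the orbit of $z=z(0)$ are non-critical and close to $J$. In the direction given by the lemma, induction yields
\begin{equation}\label{var}
\bigl(f_t^n(z(t))\bigr)^{\displaystyle\cdot}
=\eta(f^nz)+(f^n)'(z)\Bigl(\dot z-\eta(z)+\sum_{j<n}\frac{w(f^jz)}{(f^j)'(z)}\Bigr).
\end{equation}

Let $P$ be the set of parabolic periodic points. Choose $q$ so that $g=f^q$ fixes each of them with multiplier $1$. At $p\in P$ we use an affine \emph{local coordinate} in which $p=0$ and
\[
g(z)=z+z^{k+1}+O(z^{k+2}).
\]
We say that $p$ is of \emph{type I} if its multiplier under $f$ is $1$, and then we put $k'=k+1$. Otherwise $p$ is of \emph{type II}, and we put $k'=k$. In the second case $k$ is a multiple of the order of the multiplier. So $k'\ge2$ in both cases.

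A point $p$ of type II has a holomorphic continuation $p(t)$ as a periodic point. Take polynomials $\Pi_p$ equal to $1$ at $p$ and to $0$ on the rest of $P$, and set
\[
\chi_t(z)=z+\sum_{p\text{ of type II}}(p(t)-p)\Pi_p(z),\qquad
g_t=\chi_t^{-1}\circ f_t^q\circ\chi_t ,
\]
where $\chi_t^{-1}$ is the branch close to the identity. This is a holomorphic family near $J$ with $g_0=g$. In the local coordinate at $p$,
\begin{equation}\label{local}
g_t(z)=g(z)+z^{k+1-k'}\bigl(\ell(t)+O(|t||z|+|t|^2)\bigr)
\end{equation}
for a linear form $\ell=\ell_p$.

\begin{Lem}\label{ell}
The form $\ell$ is not zero.
\end{Lem}

\begin{proof}
Let $b$ be $q$ divided by the period of $p$. We apply Lemma \ref{deform} to a polynomial $w$ with double zeros at the other points of the cycle. For type I take $w(p)=1$. By \eqref{var}, the derivative of $f_t^q(p)$ is $b\ne0$.

For type II take $w(p)=0$ and $w'(p)=1$. Let $G$ be the derivative of $f_t^q$ in the resulting direction. The form $\ell$ is the differential of $(f_t^q)'(p(t))$, and $g''(p)=0$, so it suffices to prove that $G'(p)\neq0$. Put $\eta_0=\eta-\eta(p)$. By \eqref{var}, the function $A=\eta_0\circ g-g'\eta_0$ is holomorphic near $p$, and
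\[
G(z)=A(z)+b(z-p)+O((z-p)^2),\qquad A(p)=0.
\]
Take an orbit $z_n=g^n(z_0)$ in a small attracting petal. Then $z_n-p\sim a_1n^{-1/k}$ and $(g^n)'(z_0)\sim a_2n^{-1-1/k}$ with $a_1a_2\ne0$. Hence
\[
\frac{\eta_0(z_n)}{(g^n)'(z_0)}-\eta_0(z_0)
=\sum_{j<n}\frac{A(z_j)}{(g^{j+1})'(z_0)}
=\frac{a_1}{2a_2}A'(p)\,n^2+o(n^2).
\]
The modulus of continuity of $\eta$ makes the left side $O(n\log n)$. So $A'(p)=0$ and $G'(p)=b$.
\end{proof}

Let $U$ be a union of small disjoint disks $U_p$ centred at the points of $P$. Fix a critical point $c^*\in J$ such that the closure of the orbit of $v=f(c^*)$ contains no critical point. Unless stated otherwise, we assume that this orbit does not land on $P$. Put
\[
v_m=g^m(v),\quad D_m=(g^m)'(v),\quad \delta_m=\dist(v_m,P),\quad \gamma_m=|D_m|/\delta_m,
\]
with $\delta_m=1$ if $P$ is empty. If $v_m\in U_p$, put
\[
\theta_m=\delta_m^{k},\qquad R_m=\delta_m^{k'} .
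\]
If $v_m\notin U$, we call $m$ a \emph{free} time and put $\theta_m=R_m=1$.

\begin{Lem}\label{expand}
If $v_m\in U$, then $\delta_{m+1}/\delta_m$ and $\gamma_{m+1}/\gamma_m$ lie between $\exp(c\theta_m)$ and $\exp(C\theta_m)$. For all $l\le m$,
\begin{equation}\label{growth}
\gamma_m\ge c\,\gamma_l\exp\Bigl(c\sum_{l\le i<m}\theta_i\Bigr).
\end{equation}
Moreover $|D_m|\to\infty$, and hence $\gamma_m\to\infty$.
\end{Lem}

\begin{proof}
By the flower theorem, $\arg z^k$ is small for $z\in J\cap U_p$, $z\neq p$. The first claim follows from
\[
|g(z)/z|=1+\Re z^k+o(|z|^k),\qquad |g'(z)|=1+(k+1)\Re z^k+o(|z|^k).
\]
In particular there are infinitely many free times.

By Theorem \ref{mane} and compactness of $J\setminus U$, at a free time $m$ a disk of fixed radius around $v_m$ pulls back univalently along the orbit, and the pull-backs shrink uniformly. By the Schwarz lemma, for free times $l\le m$ the ratio $|D_m/D_l|\asymp\gamma_m/\gamma_l$ is bounded below and tends to infinity with $m-l$. Since $|g'|\ge c$ on the orbit and $|g'|\ge1$ on $J\cap U$, we get $|D_m|\to\infty$.

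Split an arbitrary segment $[l,m]$ at its first and last free times, if there are any. The step after the last free time decreases $\gamma$ by at most a bounded factor, and the other pieces have just been estimated. So $\gamma_m/\gamma_l$ is bounded below, and it is at least $2$ once $\sum_{l\le i<m}\theta_i$ exceeds a fixed constant. As $\theta_i\le1$, subdividing the segment gives \eqref{growth}.
\end{proof}

We will use \eqref{growth} in the forms
\begin{equation}\label{sums}
\sum_{i\ge m}\frac{\theta_i}{\gamma_i}\le\frac C{\gamma_m},\qquad
\sum_{i\le m}\theta_i\gamma_i\le C\gamma_m,\qquad
\sum_{i=l}^m\theta_i\le C\Bigl(1+\log^+\frac{\gamma_m}{\gamma_l}\Bigr).
\end{equation}
Define $y_0(t)=\chi_t^{-1}(f_t(c^*))$ and $y_m(t)=g_t^m(y_0(t))$.

\begin{Lem}\label{trans}
There is a direction in which $|\dot y_m|\ge c|D_m|$ for all large $m$. If instead the orbit of $v$ lands on $P$, first at a point $p=f^j(v)$ of type II, then $f_t^{j+1}(c^*)-p(t)$ has non-zero differential at $0$.
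\end{Lem}

\begin{proof}
In each direction given by Lemma \ref{deform} we have $\dot f(c^*)=\eta(v)$.

Let $\Pi$ be a polynomial whose zeros are the points of $P$, each with its order $k+1$. Since $\delta_m^{k+1}/|D_m|=\theta_m/\gamma_m$ when $v_m\in U$, \eqref{sums} shows that the masses $\Pi(f^jv)/(f^j)'(v)$, placed at the points $f^jv$, add up to a finite complex measure $\nu$. Its mass at $v$ is $\Pi(v)$, or $\Pi(v)/(1-\lambda^{-1})$ if $v$ is periodic with multiplier $\lambda$. Thus $\nu\ne0$, and its Cauchy transform does not vanish almost everywhere. As $J$ has zero area, there is $a\in\C\setminus J$ with $\int d\nu(z)/(z-a)\ne0$. Take $w(z)=\Pi(z)/(z-a)$. The terms coming from $\eta$ and $\dot\chi$ are bounded and $|D_m|\to\infty$, so \eqref{var} gives
\[
\dot y_m/D_m\longrightarrow\int\frac{d\nu(z)}{z-a}\ne0 .
\]

In the landing case take $w(v)=1$ and $w=0$ on the rest of the orbit. Let $\lambda\ne1$ be the multiplier of $p$. If $j>0$, then \eqref{var} applied around the cycle gives $\dot p=\eta(p)$, while $f_t^{j+1}(c^*)$ has derivative $\eta(p)+(f^j)'(v)$. If $j=0$, it gives $\dot p-\eta(v)=\lambda(\dot p-\eta(v)+1)$, so $\dot p\ne\eta(v)=\dot f(c^*)$.
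\end{proof}

The next lemma replaces the holomorphic motion of a hyperbolic set by the continuation of a finite piece of orbit.

\begin{Lem}\label{dist}
There are $\kappa,C>0$ with the following properties. Let $l<M$ and $R=\min_{l\le i<M}R_i$.

\textup{(a)} There are holomorphic functions $h_l,\dots,h_M$ on $\{|t|<\kappa R\}$ with
\[
h_{i+1}(t)=g_t(h_i(t)),\qquad h_M(t)=v_M,\qquad |h_i(t)-v_i|\le C\delta_i|t|/R .
\]

\textup{(b)} Let $0<a<\kappa$ and $l<m\le M$, and suppose that $a\gamma_i\le\kappa\gamma_l$ for $l\le i<m$. If $|t|\log(1/a)<\kappa R$ and $|y-h_l(t)|\le2a\delta_l$, then
\[
g_t^{m-l}(y)-h_m(t)=(y-h_l(t))\frac{D_m}{D_l}\exp E(t,y),
\]
where $E$ is holomorphic and
\[
|E|\le C\Bigl(a\frac{\gamma_{m-1}}{\gamma_l}+\frac{|t|}R\log\frac1a\Bigr)\le\frac12 .
\]
Furthermore $|(g_t^{m-l})'(y)|\le C|D_m/D_l|$.
\end{Lem}

\begin{proof}
For small $|b|$ and $|t|/R_i$, write
\[
g_t(v_i+\delta_ib)=v_{i+1}+g'(v_i)\delta_i\bigl(b+N_i(b,t)\bigr).
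\]
By \eqref{local} when $v_i\in U$, and by compactness otherwise,
\[
|N_i|\le C\theta_i(|b|^2+|t|/R_i),\qquad |\partial_bN_i|\le C\theta_i(|b|+|t|/R_i).
\]
The points $h_i=v_i+\delta_ib_i$ form an orbit ending at $v_M$ exactly when
\[
b_i=-\sum_{i\le j<M}\frac{\gamma_i}{\gamma_j}N_j(b_j,t),\qquad l\le i\le M .
\]
By the first inequality of \eqref{sums}, for small $|t|/R$ the right side is a contraction of a polydisk of fixed small radius, in the maximum norm. Its fixed point is holomorphic in $t$ and has norm at most $C|t|/R$. This proves (a).

For (b), put $u_i=(g_t^{i-l}(y)-h_i(t))/\delta_i$. As long as $u_i$ is small,
\[
u_{i+1}=u_i\frac{g'(v_i)\delta_i}{\delta_{i+1}}\exp O\bigl(\theta_i(|u_i|+|t|/R)\bigr).
\]
Assume inductively that $|u_i|\le4a\gamma_i/\gamma_l$ up to some index less than $m$. By the last two inequalities of \eqref{sums}, the sum of the exponents up to that index obeys the bound stated for $E$. For small $\kappa$ this bound is at most $1/2$, which continues the induction. The derivative is estimated by the same sum.
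\end{proof}

\section{Attraction near parabolic points}

To $p\in P$ we attach the vector fields
\[
X_s(\zeta)=\zeta^{k+1}+s\,\zeta^{k+1-k'},\qquad s\in\C .
\]
By \eqref{local}, as $\rho\to0$,
\begin{equation}\label{euler}
\rho^{-1}g_{\rho^{k'}\tau}(\rho\zeta)=\zeta+\rho^k\bigl(X_{\ell(\tau)}(\zeta)+o(1)\bigr),
\end{equation}
locally uniformly in $(\tau,\zeta)$. So the rescaled map is an Euler scheme with step $\rho^k$, and its orbits converge to real-time trajectories of $X_{\ell(\tau)}$ on compact time intervals.

For $s\ne0$ the zeros of $X_s$ are simple, and the residues of $1/X_s$ are constant multiples of $s^{-k/k'}$. Call $s\neq0$ \emph{generic} if each non-zero sum of some of these residues has non-zero real part. This excludes finitely many rays. Call $\tau$ generic if $\ell_p(\tau)$ is generic for every $p\in P$. By Lemma \ref{ell}, almost every $\tau$ is generic.

For generic $s$, each zero of $X_s$ is a sink or a source. There is no periodic trajectory and no trajectory from $\infty$ to $\infty$, since the time along it would be $\pm2\pi i$ times a sum of residues. By the classification of trajectories of polynomial vector fields \cite{DES,BD}, exactly $k$ trajectories \emph{escape}, that is, reach $\infty$ in finite forward time, and every other non-constant trajectory converges to a sink.

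\begin{Lem}\label{nopoly}
Let $Q$ be a polynomial on the parameter space. For almost every $\tau$, the trajectory of $X_{\ell(\tau)}$ starting at $Q(\tau)$ does not escape.
\end{Lem}

\begin{proof}
By Fubini's theorem we may restrict to a complex line through $0$ on which $s=\ell(\tau)$ is a coordinate. If $p$ is of type II and $Q\equiv0$, the trajectory is constant. Otherwise, since $k'\ge2$, the polynomial $Q(s)$ is not identically equal to any of the zeros $\zeta_j(s)$ of $X_s$.

The residues of $1/X_s$ add up to zero. So if the trajectory escapes, its escape time $\int_{Q(s)}^\infty d\zeta/X_s$ is a value of the multivalued function
\[
T(s)=-\sum_j\frac{\log(Q(s)-\zeta_j(s))}{X_s'(\zeta_j(s))}.
\]
Outside a finite set, $T$ has countably many local branches, each of which continues along every path. If escape occurred on a set of positive area, some branch would be real and positive on such a set, and hence a positive constant. Continue this branch to infinity, eventually along a ray. The numerators are $O(\log|s|)$ and the denominators have modulus at least $|s|^{1/2}$. Thus $T\to0$, a contradiction.
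\end{proof}

We say that $z$ is \emph{$t$-attracted} if $\chi_t(z)$ lies in an attracting basin of $f_t$. In the next two lemmas $r_n\to0$, and $\rho_n=r_n^{1/k'}$ at the parabolic point under consideration.

\begin{Lem}\label{persist}
Let $t_n/r_n\to\tau$ with $\tau$ generic. Then $z_n$ is $t_n$-attracted for all large $n$ in each of the following cases, the last two being stated in the local coordinate at some $p\in P$.
\begin{itemize}
\item[(i)] $z_n$ converges to a point of $F(f)\cap\C$.
\item[(ii)] $z_n\to0$, $|z_n|/\rho_n\to\infty$, and $\arg z_n^k$ stays away from $0$.
\item[(iii)] $z_n/\rho_n$ converges to a point whose trajectory under $X_{\ell(\tau)}$ tends to a sink.
\end{itemize}
\end{Lem}

\begin{proof}
For large $n$ the map \eqref{euler} sends a fixed small closed disk around a sink into its interior, so this disk lies in an attracting basin. In case (iii) the rescaled orbit enters such a disk.

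Next we claim that, for large $K$, every $\zeta$ with $|\zeta|=K$ and $|\arg(-\zeta^{-k})|\le\pi/4$ flows to a sink. In each of the $k$ sectors concerned, the flow is a translation in the coordinate $T=\int_\infty^\zeta d\zeta/X_{\ell(\tau)}\sim-\zeta^{-k}/k$. The trajectory $T>0$ comes from $\infty$ and therefore tends to a sink. The basin of that sink is open, so it contains all points with $|T|$ small and $|\arg T|\le\pi/3$. This proves the claim.

Put $u=-z^{-k}/k$. By \eqref{local}, in the region $K\rho_n\le|z|\le\vep$ the map $g_{t_n}$ acts as
\[
u\mapsto u+1+O(\vep+K^{-k'}).
\]
In case (ii), the initial value $u_0$ satisfies $|\arg u_0|\le\pi-2\alpha$ for some fixed $\alpha\in(0,\pi/8)$. Choose $\vep$ and $K$ so that the increments of $u$ lie within $\sin\alpha$ of $1$. The orbit stays in the cone $u_0+\{|\arg u|\le\alpha\}$, whose distance from $0$ is at least $|u_0|\sin\alpha\to\infty$. So it leaves the region through the inner boundary. At that moment $|u|/|u_0|\to\infty$, and thus $|\arg u|\le\pi/4$. Along any subsequence on which the rescaled exit points converge, the claim and case (iii) apply. This proves (ii).

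Case (i) is clear if the limit is in an attracting basin. If it is in a parabolic basin, some iterate has $|z|<\vep/2$ and $|\arg u|<\pi/8$, and the same cone argument applies.
\end{proof}

\begin{Lem}\label{capture}
For $|\tau|<2$ let $Z_n(\tau)\subset\C$ be non-empty compact sets, depending continuously on $\tau$. Suppose that one of the following holds, with locally uniform convergence to a holomorphic function $\zeta$.
\begin{itemize}
\item[(a)] $Z_n(\tau)\to\{\zeta(\tau)\}$, and $\zeta$ is not constant.
\item[(b)] In the local coordinate at some $p\in P$, $Z_n(\tau)/\sigma_n\to\{\zeta(\tau)\}$, where $\sigma_n\to0$, $\sigma_n/\rho_n\to\infty$, and $\zeta$ is not constant.
\item[(c)] In the local coordinate at some $p\in P$, $Z_n(\tau)/\sigma_n\to\{\zeta(\tau)\}$, where $0<\sigma_n=O(\rho_n)$ and $\zeta$ is a polynomial, non-zero if $p$ is of type II.
\end{itemize}
Then the volume of the set $A_n$ of $|\tau|<1$ for which some point of $Z_n(\tau)$ is not $r_n\tau$-attracted tends to zero.
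\end{Lem}

\begin{proof}
A non-constant holomorphic function pulls null sets back to null sets. So in case (a) we have $\zeta(\tau)\in F(f)$ for almost every $\tau$, and in case (b) we have $\zeta(\tau)^k\notin[0,\infty)$ for almost every $\tau$. Lemma \ref{persist} and dominated convergence settle both cases.

In case (c) we may pass to a subsequence on which $\sigma_n/\rho_n$ converges. Then $Z_n/\rho_n$ converges to a polynomial $Q$. Unless $p$ is of type II and $Q\equiv0$, the polynomial $X_{\ell(\tau)}(Q(\tau))$ is non-zero. By Lemma \ref{nopoly}, $Q(\tau)$ then flows to a sink for almost every $\tau$, and Lemma \ref{persist}(iii) applies.

It remains to treat type II with $L_n=\log(\rho_n/\sigma_n)\to\infty$. Fix a generic $\tau_0$ with $|\tau_0|<3/2$ and $\zeta(\tau_0)\ne0$. We show that the proportion of $A_n$ in the ball $B(\tau_0,1/L_n)$ tends to zero. This suffices, since for large $n$ the integral of this proportion over $\tau_0$ is the volume of $A_n$.

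Put $s=\ell(\tau_0)$ and $t=r_n(\tau_0+\xi/L_n)$, where $|\xi|<2$. If $\Re s<0$, then $0$ is a sink of $X_s$ and Lemma \ref{persist}(iii) applies for each $\xi$. Suppose that $\Re s>0$. By \eqref{local},
\[
g_t(z)=\lambda(t)z\bigl(1+O(|z|^k+r_n|z|)\bigr),\qquad \log\lambda(t)=\ell(t)+O(|t|^2).
\]
Fix a small $\vep>0$, and let $j_n$ be the least integer with $\sigma_n|\lambda(r_n\tau_0)|^{j_n}\ge\vep\rho_n$. Then $j_nr_n\sim L_n/\Re s$. Start at $\sigma_nz$ with $z$ near $\zeta(\tau_0)$. By induction, the $j$-th iterate is $O(\vep\rho_n\exp(-cr_n(j_n-j)))$ for $j\le j_n$, and the relative errors add up to $O(\vep^k)+o(1)$. Therefore
\[
\rho_n^{-1}g_t^{j_n}(\sigma_nz)=\vep\,a_nz\,
\exp\Bigl(\frac{\ell(\xi)}{\Re s}+O(\vep^k)+o(1)\Bigr),\qquad |a_n|=1 .
\]
These functions of $(\xi,z)$ form a normal family. For small $\vep$, every limit is non-constant in $\xi$ at $z=\zeta(\tau_0)$. Almost every point of the plane flows to a sink of $X_s$. Hence, along each convergent subsequence, Lemma \ref{persist}(iii) applies to the image of $Z_n(\tau_0+\xi/L_n)$ for almost every $\xi$.
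\end{proof}

\section{Conclusion and proof of Theorem \ref{thmB}}

Write $t=r\tau$. It is enough to show that every sequence $r\to0$ has a subsequence along which the volume of the exceptional $\tau$ in the unit ball tends to zero. We pass to subsequences freely and omit the index $n$.

If $c\in F(f)$, this follows from Lemma \ref{persist}(i), the critical point $\infty$ of a polynomial being trivial. So let $c\in J$, let $c^*$ be the last critical point on its orbit, and put $v=f(c^*)$. The closure of the orbit of $v$ contains no critical point.

If $f$ has local degree $d'$ at $c$, the critical points of $f_t$ in $V$ are within $O(|t|^{1/(d'-1)})$ of $c$. Their images are within $O(|t|^{d'/(d'-1)})$ of $f_t(c)$. Also $f_t(c^*+O(|t|))=f_t(c^*)+O(|t|^2)$. Hence, for small $t$, each of these critical points has an iterate in $\chi_t(Y(t))$, where
\[
Y(t)=\{y:|y-y_0(t)|\le|t|^{1+1/d}\}.
\]
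We will find forward images of $Y(r\tau)$ to which Lemma \ref{capture} applies.

Suppose first that the orbit of $v$ lands on $P$, and take the image of $Y(r\tau)$ at the first landing time. Divided by $r$ in the local coordinate, it converges to a linear form in $\tau$. For type II this form is non-zero by Lemma \ref{trans}. So Lemma \ref{capture}(c) applies with $\sigma=r$. From now on the orbit does not land on $P$.

\medskip
\emph{Step 1. Choice of a piece of orbit.}
Let $N$ be the first time with $\gamma_N\ge r^{-2}$. By \eqref{sums}, $\sum_{i<N}\theta_i\le C\log(1/r)$. Call $m$ an \emph{entry} if $v_m\in U$ and $m-1$ is free. By Lemma \ref{expand}, $R_i$ increases during the passage through $U$ which follows an entry $m$. If $R_m\le r^{1/2}$, the sum of the $\theta_i$ over that passage is at least $c\log(1/r)$.

So there are boundedly many entries $m<N$ with $R_m\le r^{1/2}$. We may assume that their number is constant, and that $\log R_m/\log r$ converges in $[1/2,\infty]$ for each of them. Let $M$ be the first of them for which the limit is at least $1$. If there is none, let $M=N$. Then $M\to\infty$, and for some fixed $\alpha\in(0,1)$,
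\begin{equation}\label{gap}
R:=\min_{i<M}R_i\ge r^{\alpha}.
\end{equation}

Apply Lemma \ref{dist}(a) on $[0,M]$, and put
\[
x=y_0-h_0,\qquad S=\sup_{|t|\le2r}|x(t)| .
\]
The function $x$ is holomorphic and uniformly bounded on $|t|<\kappa r^\alpha$, and $x(0)=0$. Since $h_M$ is constant, $\dot x=\dot y_M/D_M$. Lemma \ref{trans} and the Schwarz lemma give
\[
cr\le S\le Cr^{1-\alpha}.
\]
Fix an integer $n_0\ge2/(1-\alpha)$. On $|t|\le2r$, the Taylor terms of $x$ of degree greater than $n_0$ add up to $O(r^2)$. We may therefore assume that $x(r\tau)/S$ converges uniformly on $|\tau|\le2$ to a polynomial $Q$, with $Q(0)=0$ and $Q\not\equiv0$.

\medskip
\emph{Step 2. Expansion.}
Put $a=S/\delta_0$. Let $m$ be the first time in $[1,M]$ with $a\gamma_m\ge\kappa\gamma_0$, or $m=M$ if there is no such time. Put $H=S|D_m|$, so that $a\gamma_m/\gamma_0=H/\delta_m$ and $H\le C\delta_{m-1}$. By \eqref{gap}, $(r/R)\log(1/a)\to0$. Lemma \ref{dist} now gives
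\begin{equation}\label{image}
y_m(r\tau)=v_m+o(\delta_m)+SD_m\bigl(Q(\tau)+o(1)\bigr)\exp E(\tau),
\end{equation}
where $E$ is holomorphic, $|E|\le1/2$, and $E\to0$ if $H/\delta_{m-1}\to0$. The set $Z(\tau)=g_{r\tau}^m(Y(r\tau))$ has diameter $O(r^{1+1/d}|D_m|)=o(H)$. Every limit of $Q\exp E$ is non-constant, since it vanishes at $0$ but not identically.

If $H$ has a positive limit, Lemma \ref{capture}(a) applies. Suppose that $H\to0$. Either $H\ge\kappa\delta_m$, or $m=M$. In the latter alternative $H<\kappa\delta_m$ forces $M<N$, because $a\gamma_N/\gamma_0\ge c/r$. Either way $\delta_m\to0$, and we may assume that $v_m\to p\in P$. Put
\[
\rho=r^{1/k'},\qquad \sigma=\max(H,\delta_m).
\]
By \eqref{image}, in the local coordinate $Z(\tau)/\sigma$ converges to a non-zero holomorphic function $\zeta$. It is non-constant unless $H/\delta_m\to0$.

Suppose that $\sigma=O(\rho)$. Either $m-1$ is free, or $v_{m-1}\in U_p$ and $\delta_{m-1}/\rho\to\infty$ by \eqref{gap}. In both cases $H/\delta_{m-1}\to0$. So $\zeta$ is a polynomial and Lemma \ref{capture}(c) applies.

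If $\sigma/\rho\to\infty$ and $H/\delta_m$ is bounded below, Lemma \ref{capture}(b) applies.

\medskip
\emph{Step 3. The remaining case.}
We are left with $H/\delta_m\to0$ and $\delta_m/\rho\to\infty$. Then $m=M$ is the entry selected in Step 1. Writing $\delta=\delta_M$ and $\vep=r/R_M$, we have
\begin{equation}\label{last}
\vep\to0,\qquad \vep=r^{o(1)},\qquad \delta=r^{1/k'+o(1)},\qquad H=o(\delta).
\end{equation}

We first bound the high-order Taylor terms of $y_M$. Fix $\beta>0$ with $\beta\le(1-\alpha)/2$ and $\beta n_0<1/k'$. Splitting the Taylor series of $x$ at degree $n_0$ gives $|x|\le Cr^{-\beta n_0}S$ on $|t|\le r^{1-\beta}$. As $M-1$ is free, $\gamma_i\le C|D_M|$ for all $i<M$. Moreover $r^{-\beta n_0}S|D_M|=r^{-\beta n_0}H\to0$. Hence Lemma \ref{dist}(b) applies up to time $M$ on this larger ball, and $y_M$ is holomorphic and uniformly bounded there. Consequently, for each fixed $j$, the terms of $y_M(r\tau)$ of degree at least $j$ add up to $O(r^{\beta j})$ on $|\tau|\leq 2$.

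Let $M'$ be the first free time after $M$. Let $\tilde h_M,\dots,\tilde h_{M'}$ be given by Lemma \ref{dist}(a) on $[M,M']$. They are defined for $|t|<\kappa R_M=\kappa\delta^{k'}$. In the local coordinate, we may assume that
\[
\tilde h_M(\delta^{k'}\tau)/\delta\longrightarrow\varphi(\tau),\qquad|\tau|<\kappa .
\]
By Lemma \ref{expand}, $\delta_i^{-k}-\delta_{i+1}^{-k}\asymp1$ during the passage. So
\[
|\tilde h_i|\asymp\delta_i\asymp(M'-i)^{-1/k},\qquad M\le i<M',
\]
and we may assume that $\delta^k(M'-M)\to T\in(0,\infty)$. Apply \eqref{euler} at the scale $\delta$. The trajectory of $X_{\ell(\tau)}$ starting at $\varphi(\tau)$ has modulus comparable to $(T-T')^{-1/k}$ at each time $T'<T$. It therefore escapes, for every $|\tau|<\kappa$. By Lemma \ref{nopoly}, \emph{$\varphi$ is not a polynomial}.

Choose $j\ge1/\beta$ such that the homogeneous part of $\varphi$ of degree $j$ is non-zero. Put
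\[
\tilde x=y_M-\tilde h_M,\qquad \tilde S=\sup_{|t|\le2r}|\tilde x(t)|,\qquad \tilde a=\tilde S/\delta .
\]
The part of $\tilde h_M(r\tau)$ of degree $j$ has size comparable to $\delta\vep^j$, and the higher parts add up to $O(\delta\vep^{j+1})$. In these degrees $y_M(r\tau)$ contributes $O(r)$, which is $o(\delta\vep^j)$ by \eqref{last}, since $k'\ge2$. It follows that $\tilde S\ge c\delta\vep^j$, and that a subsequence of $\tilde x(r\tau)/\tilde S$ converges to a non-zero polynomial which vanishes at $0$.

We also have $\tilde S\le C(H+\delta\vep)=o(\delta)$. Finally, the derivative of $\tilde x$ at $0$ is $\dot y_{M'}D_M/D_{M'}$, so Lemma \ref{trans} gives $\tilde S\ge cr|D_M|$. Thus $Z(\tau)$ has diameter $o(\tilde S)$.

These estimates show that $\tilde a\to0$ and $\vep\log(1/\tilde a)\to0$. So we can apply Lemma \ref{dist}(b) on $[M,M']$. Let $m'$ be the first time in $(M,M']$ with $\tilde a\gamma_{m'}\ge\kappa\gamma_M$, or $m'=M'$ if there is none. Since $\tilde a=r^{o(1)}$, \eqref{sums} gives $\sum_{M\le i<m'}\theta_i=o(\log(1/r))$. By Lemma \ref{expand},
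\[
\delta\le\delta_{m'}\le\delta\,r^{-o(1)}\longrightarrow0 .
\]
In particular $m'<M'$, and $\sigma'=\tilde S|D_{m'}/D_M|$ is comparable to $\delta_{m'}$. Exactly as in \eqref{image}, the sets $g_{r\tau}^{m'}(Y(r\tau))/\sigma'$ converge in the local coordinate, along a subsequence, to a non-constant holomorphic function. Since $\sigma'\to0$ and $\sigma'/\rho\to\infty$, Lemma \ref{capture}(b) applies.

This completes the proof of Theorem \ref{thmB}, and hence of Theorem \ref{thmA}. \qed

\end{document}
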